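# Global minimality of the TAP solution and convergence of AMP for ℤ₂-synchronization at every λ > 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** Celentano, Fan and Mei showed that for every signal strength λ > 1 the TAP free energy of ℤ₂-synchronization has a Bayes-optimal local minimizer $m_\star$. They conjectured that $m_\star$ is the global minimizer and that approximate message passing (AMP) converges to it at fixed dimension. Both statements were known for sufficiently large λ. We prove both for every λ > 1. We also prove that AMP converges from a small random start, and that, away from the origin, $\pm m_\star$ are the only critical points correlated with the signal at least as well as the top eigenvector.

## 1. Setting and results

Let $x$ be uniform on $\{\pm1\}^n$. Let $W$ be an independent GOE matrix, with variance $1/n$ off the diagonal and $2/n$ on it. We observe
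$$Y=\frac\lambda n xx^\top+W,\qquad\text{and put}\qquad \widehat X=\mathbb E[xx^\top\mid Y].$$

**Vector norms, gradients and Hessians refer to the normalized inner product** $\langle u,w\rangle=n^{-1}\sum_iu_iw_i$. Scalar functions act entrywise, and $G\sim N(0,1)$. "Whp" means with probability tending to 1 as $n\to\infty$. Constants may depend on λ and on other fixed parameters, but not on $n$.

Let $\mathsf h(s)=-\frac{1+s}2\log\frac{1+s}2-\frac{1-s}2\log\frac{1-s}2$. For $m\in[-1,1]^n$ put
$$Q(m)=\|m\|^2,\quad M(m)=\langle x,m\rangle,\quad H(m)=\frac1n\sum_i\mathsf h(m_i),\quad b(m)=\lambda^2(1-Q(m)).$$
The TAP free energy and its gradient are
$$F(m)=-\frac\lambda2\langle m,Ym\rangle-H(m)-\frac{\lambda^2}4(1-Q(m))^2,\qquad \nabla F(m)=\operatorname{arctanh}m-\lambda Ym+b(m)m .$$
The AMP iteration is
$$m^k=\tanh h^k,\qquad h^{k+1}=\lambda Ym^k-b(m^k)m^{k-1}\qquad(k\ge0).$$
Let $v$ be a top eigenvector of $Y$ with $\|v\|=1$.

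### Best previous results

* Fan, Mei and Montanari [FMM] proved, for sufficiently large λ, that every critical point with $F<-\lambda^2/3$ approximates the Bayes estimator.
* The main theorem of Celentano, Fan and Mei [CFM] holds for all λ > 1 but is local. It gives a local minimizer $m_\star$ with $m_\star m_\star^\top\approx\widehat X$, strong convexity of $F$ in a small ball around it, and linear stability of AMP at it. It gives no bound on the size of the basin of attraction of AMP.
* For sufficiently large λ, [CFM] proves that $m_\star$ is the global minimizer and that spectrally initialized AMP converges to it. Both statements are conjectured there for all λ > 1 (§§2.2, 4.2, 6).
* Celentano [C] reproved local convexity and extended it to a model with side information. The recent sampling algorithm of Z. Li [L] builds on these local results.
* Li and Wei [LW] and Li, Fan and Wei [LFW] track a rescaled AMP for $1<\lambda\le1.2$, from spectral and random starts respectively, for $n/\mathrm{polylog}\,n$ iterations. Their error bounds grow with the iteration count and do not give convergence at fixed $n$.

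### New results

Write $d(m)=\min(\|m-m_\star\|,\|m+m_\star\|)$.

**Theorem 1 (global minimality).** For every λ > 1 there is $c_0>0$ such that whp
$$F(m)\ge F(m_\star)+c_0\,d(m)^2\qquad\text{for all }m\in[-1,1]^n .$$
For $0<\lambda\le1$, the global minimizers satisfy $Q\to0$ in probability. Hence for every λ > 0, every global minimizer $\hat m$ satisfies $n^{-1}\|\hat m\hat m^\top-\widehat X\|_{\mathsf F}\to0$ in probability.

**Theorem 2 (uniqueness in an explicit cone).** For every λ > 1 and ε > 0 there is ε′ > 0 such that whp every critical point of $F$ with
$$Q(m)\ge\varepsilon,\qquad M(m)^2\ge(1-\lambda^{-2}-\varepsilon')\,Q(m)$$
equals $\pm m_\star$.

Here $1-\lambda^{-2}$ is the limiting squared correlation of $v$ with $x$.

**Theorem 3 (convergence of AMP).** For every λ > 1 there are $r>0$ and $\alpha\in(0,1)$ such that each of the following holds whp, with a constant $C$, simultaneously for all $k\ge0$.

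* **(a)** For all $m^0,m^{-1}\in(-1,1)^n$ within distance $r$ of $m_\star$, we have $\|m^k-m_\star\|\le C\alpha^k$. The same holds for $-m_\star$.
* **(b)** Fix $a>0$, and take $h^0=av$ and $m^{-1}=h^0/\lambda^2$. Then $\|m^k\mp m_\star\|\le C\alpha^k$ for one choice of sign.
* **(c)** Fix $s>1/2$, and take $h^0=n^{-s}\xi$ and $m^{-1}=0$, where $\xi\sim N(0,I_n)$ is independent of $(x,W)$. Then $\|m^k\mp m_\star\|\le n^C\alpha^k$ for one choice of sign.

The spectral start is printed in [CFM] with $m^{-1}=\lambda h^0$. The value for which the state evolution quoted there holds is $h^0/\lambda^2$; see [FVRS, §3.2]. The results of [CFM] used below depend on the initialization only through that state evolution, so they are unaffected.

[CFM] also conjectures that natural gradient descent converges from the spectral start for all λ > 1. I do not prove that.

## 2. Results used

**(K1)** [DAM; CFM, Prop. A.2] The function $f(\gamma)=\mathbb E\tanh^2(\gamma+\sqrt\gamma G)=\mathbb E\tanh(\gamma+\sqrt\gamma G)$ is increasing and strictly concave, with $f(0)=0$ and $f'(0)=1$. The equation $q=f(\lambda^2q)$ has a positive solution $q_\star$ if and only if λ > 1. That solution is unique, and $\lambda^2(1-q_\star)<1$. For λ ≤ 1 we set $q_\star=0$; in this case $n^{-1}\|\widehat X\|_{\mathsf F}\to0$ in probability. Put
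$$e_\star=-\frac{\lambda^2}4(1-2q_\star-q_\star^2)-\mathbb E\log2\cosh(\lambda^2q_\star+\lambda\sqrt{q_\star}G).$$

**(K2)** [CFM, Theorem 2.1, §§4.2–4.5 and Appendix B.4] Let λ > 1. Whp $F$ has a pair of critical points $\pm m_\star$, determined by $Y$, such that in probability
$$F(m_\star)\to e_\star,\qquad Q(m_\star)\to q_\star,\qquad n^{-1}\|m_\star m_\star^\top-\widehat X\|_{\mathsf F}\to0 .$$
There are $r_0,t_0>0$ such that whp, for all $u\in(-1,1)^n$ with $d(u)\le r_0$ and for both signs,
$$K^\pm(u):=\operatorname{diag}\Big(\frac1{1-u^2}\Big)+b(u)I\mp\Big(\lambda Y+\frac{2\lambda^2}nuu^\top\Big)\succeq t_0I .$$
Note that $K^+=\nabla^2F$.

**(K3)** (Sudakov–Fernique; [CFM, §4.2]) For compact $B\subset\mathbb R^n$, continuous ψ and $g\sim N(0,I_n)$,
$$\mathbb E\max_{w\in B}\big[\langle w,Ww\rangle+\psi(w)\big]\le\mathbb E\max_{w\in B}\big[2\|w\|\langle g,w\rangle+\psi(w)\big].$$
If $B$ lies in the unit ball, Gaussian concentration shows that the left maximum exceeds its mean by $t$ with probability at most $e^{-nt^2/4}$.

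**(K4)** (Kac–Rice; [FMM, Lemma A.1; CFM, §4.3]) Fix $x=\mathbf 1$. The expected number of critical points in a Borel set $T\subset(-1,1)^n\setminus\{0\}$ is at most
$$\int_T\mathbb E\big[\,|\det\nabla^2F(m)|\ \big|\ \nabla F(m)=0\big]\,p_{\nabla F(m)}(0)\,dm,$$
where $p_{\nabla F(m)}$ is the density of $\nabla F(m)$.

**(K5)** [BGN] For λ > 1, in probability, $\lambda_{\max}(Y)\to\lambda+1/\lambda$ and $\langle v,x\rangle^2\to1-\lambda^{-2}$. The other eigenvalues of $Y$ lie in $[-2-o(1),2+o(1)]$.

**(K6)** (State evolution; [MV, Theorem 1; FVRS, §3.2]) Start AMP as in Theorem 3(b), with $\langle v,x\rangle\ge0$. For fixed $k$, the empirical law of $(x_ih_i^k)_i$ converges in probability, in Wasserstein-2 distance, to $N(\tau_k,\sigma_k^2)$. Here $(\tau_0,\sigma_0)=a(\sqrt{1-\lambda^{-2}},1/\lambda)$ and
$$\tau_{k+1}=\lambda^2\mathbb E\tanh(\tau_k+\sigma_kG),\qquad\sigma_{k+1}^2=\lambda^2\mathbb E\tanh^2(\tau_k+\sigma_kG).\tag{1}$$

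Conjugating by $\operatorname{diag}(x)$ lets us take $x=\mathbf 1$ when applying (K3) and (K4).

## 3. A scalar variational problem

Let $u\sim N(\tau,\sigma^2)$ with $\rho=\tau/\sigma^2>0$. Its density is $e^{\rho u}$ times an even function, so $\mathbb E\tanh u=\mathbb E[\tanh u\tanh\rho u]$. If $\rho\ne1$, then $\tanh(\rho u)/\tanh u$ lies strictly between 1 and ρ. Therefore
$$\frac{\mathbb E\tanh u}{\mathbb E\tanh^2u}\ \text{ equals 1 if }\rho=1,\text{ and otherwise lies strictly between 1 and }\rho.\tag{2}$$

For $\kappa\in\mathbb R$ and $u\neq0$, define
$$\eta_\kappa(u)=\operatorname*{argmax}_{s\in[-1,1]}\big\{us+\kappa s^2/2+\mathsf h(s)\big\},\qquad \eta_\kappa(0)=0 .$$
The function $\operatorname{arctanh}s-\kappa s$ is convex on $[0,1)$ and vanishes at 0. For $u>0$, $\eta_\kappa(u)$ is the unique positive $s$ at which this function equals $u$. Thus $\eta_\kappa$ is odd, increasing, and concave on $(0,\infty)$. It jumps at 0 if κ > 1. If κ < 1 it is smooth, and
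$$\eta_\kappa'=\frac{\nu}{1-\kappa\nu},\qquad\text{where }\nu=1-\eta_\kappa^2 .$$

The next lemma drives both Theorem 1 and Theorem 2.

**Lemma 4.** Let $q\in(0,1)$, $\varphi\in\mathbb R$ and $y\le1$. Put $\kappa=y-\lambda^2(1-q)<1$ and $u=\lambda^2\varphi+\lambda\sqrt q\,G$. Suppose that
$$\mathbb E\eta_\kappa(u)=\varphi,\qquad\mathbb E\eta_\kappa(u)^2=q,\qquad\lambda^2\,\mathbb E\eta_\kappa'(u)=y.\tag{3}$$
Then λ > 1, κ = 0 and $|\varphi|=q=q_\star$.

*Proof.* We have $\eta_\kappa'-\nu=\kappa\nu\eta_\kappa'$ and $\mathbb E\nu=1-q$. Hence
$$\kappa=\lambda^2\mathbb E[\eta_\kappa'-\nu]=\kappa\,\lambda^2\mathbb E[\nu\eta_\kappa'].$$
Since $\nu<1$ almost surely, $\lambda^2\mathbb E[\nu\eta'_\kappa]<y\le1$. So κ = 0, $\eta_\kappa=\tanh$, and $\lambda^2\mathbb E\nu^2<1$.

If φ = 0, the Gaussian Poincaré inequality gives $q=\operatorname{Var}(\tanh u)\le\lambda^2q\,\mathbb E\nu^2<q$, a contradiction. By symmetry assume φ > 0. Both ρ and the ratio in (2) then equal $\varphi/q$, so $\varphi=q$. Thus $q=f(\lambda^2q)$, and (K1) concludes. ∎

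Let $\mathcal P$ be the set of joint laws of $(G,m)$ with $G\sim N(0,1)$ and $m\in[-1,1]$. It is convex and weakly compact. For $\pi\in\mathcal P$ write $\varphi=\mathbb Em$, $q=\mathbb Em^2$ and $a=\mathbb E[Gm]$. Define the continuous functional
$$\Psi(\pi)=\lambda\sqrt q\,a+\frac{\lambda^2}2\varphi^2+\frac{\lambda^2}4(1-q)^2+\mathbb E\,\mathsf h(m).$$

**Proposition 5.** For every λ > 0, $\max\Psi=-e_\star$, and every maximizer has $|\varphi|=q=q_\star$.

*Proof.* Let π be a maximizer with $q>0$. Put
$$\tau=\lambda^2\varphi,\qquad\sigma=\lambda\sqrt q,\qquad y=\lambda a/\sqrt q,\qquad\kappa=y-\lambda^2(1-q).$$
Differentiating along segments in $\mathcal P$ shows that π maximizes the linear functional
$$\mathbb E\big[(\tau+\sigma G)m+\kappa m^2/2+\mathsf h(m)\big].$$
Hence $m=\eta_\kappa(\tau+\sigma G)$ almost surely, and in particular $q<1$. Let $\chi(t)=\mathbb E\eta_\kappa(t+\sigma G)$. This function is smooth and odd, with
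$$\chi(\tau)=\varphi,\qquad\lambda^2\chi'(\tau)=\lambda^2a/\sigma=y .$$
We claim that $y\le1$.

*Case φ ≠ 0.* The measure $d\eta_\kappa$ consists of a possible atom at 0 and an even density that is nonincreasing on $(0,\infty)$. So it is a mixture of $\delta_0$ and of uniform measures on symmetric intervals. Its Gaussian convolution χ′ is therefore even and nonincreasing on $[0,\infty)$. It follows that $\chi'(\tau)\le\chi(\tau)/\tau=\lambda^{-2}$.

*Case φ = 0.* Let $\pi_t$ be the law of $(G,\eta_\kappa(t+\sigma G))$. Its moments $a_t$ and $q_t$ are smooth and even in $t$, so they differ from $a$ and $q$ by $O(t^2)$. Let
$$N(t)=\mathbb E\max_s\{(t+\sigma G)s+\kappa s^2/2+\mathsf h(s)\},$$
so that $N'=\chi$. Expanding Ψ to first order in $(a,q)$ gives
$$\Psi(\pi_t)-\Psi(\pi)=N(t)-N(0)-t\chi(t)+\frac{\lambda^2}2\chi(t)^2+O(t^4)=\frac{t^2}2\chi'(0)(y-1)+o(t^2).$$
Since $\chi'(0)>0$, maximality gives $y\le1$.

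This proves the claim, so κ < 1 and (3) holds. By Lemma 4, λ > 1 and $m=\tanh(\pm\lambda^2q_\star+\lambda\sqrt{q_\star}G)$. For these two laws, Gaussian integration by parts and (K1) give
$$a=\lambda\sqrt{q_\star}(1-q_\star),\qquad \mathbb E[m\operatorname{arctanh}m]=\lambda^2q_\star .$$
Together with $\mathsf h(\tanh u)=\log2\cosh u-u\tanh u$, this gives $\Psi=-e_\star$.

The only other possible maximizer is $m=0$, with value $\lambda^2/4+\log2$. This settles λ ≤ 1. For λ > 1, let
$$\psi(q)=\frac{\lambda^2}4(1-2q-q^2)+\mathbb E\log2\cosh(\lambda^2q+\lambda\sqrt qG).$$
Then $\psi'(q)=\frac{\lambda^2}2(f(\lambda^2q)-q)>0$ on $(0,q_\star)$. So $-e_\star=\psi(q_\star)>\psi(0)=\lambda^2/4+\log2$. ∎

*Remark.* By the minimax theorem, the function $\bar E_\lambda(q,\varphi)$ plotted in [CFM, §4.2] satisfies
$$-\bar E_\lambda(q,\varphi)=\max_{\pi:\,\mathbb Em^2=q}\Big[\Psi(\pi)-\frac{\lambda^2}2(\mathbb Em-\varphi)^2\Big].$$
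So Proposition 5 also proves the numerical conjecture stated there: the global minimizers of $\bar E_\lambda$ are exactly $(q_\star,\pm q_\star)$.

## 4. Proof of Theorem 1

**Lemma 6.** For every λ > 0 and δ > 0 there is δ′ > 0 such that whp every $m$ with $F(m)\le e_\star+\delta'$ satisfies $\big||M(m)|-q_\star\big|<\delta$ and $|Q(m)-q_\star|<\delta$.

*Proof.* Take $x=\mathbf 1$. Let $B$ be the compact set of $m$ that violate the conclusion. Let $\mathcal P_\delta$ be the compact set of laws whose $(\varphi,q)$ violate it. By Proposition 5, $\Psi\le-e_\star-2\delta'$ on $\mathcal P_\delta$ for some δ′ > 0. By (K3),
$$\mathbb E\max_B(-F)\le\mathbb E\max_{m\in B}\Big[\lambda\|m\|\langle g,m\rangle+\frac{\lambda^2}2M(m)^2+\frac{\lambda^2}4(1-Q(m))^2+H(m)\Big].$$

Given $g$ and $m\in B$, pick a uniform index $i$ and couple $g_i$ optimally with $G$ in Wasserstein-1 distance. The law π of $(G,m_i)$ lies in $\mathcal P_\delta$. The bracket is at most $\Psi(\pi)+\lambda w_n$, where $w_n$ is the Wasserstein-1 distance from the empirical law of $g$ to $N(0,1)$. Since $\mathbb Ew_n\to0$, the concentration bound in (K3) finishes the proof. ∎

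The posterior law converts information about $(M,Q)$ into information about position.

**Lemma 7.** Let λ > 1 and $0<\delta<q_\star$. Let $\hat m\in[-1,1]^n$ be a measurable function of $Y$ and of randomness ξ independent of $(x,W)$. If whp $|M(\hat m)|\ge q_\star-\delta$ and $Q(\hat m)\le q_\star+\delta$, then whp $d(\hat m)^2\le4\delta$.

*Proof.* By the hypothesis and (K2),
$$(q_\star-\delta)^2-o_P(1)\le\mathbb E[M(\hat m)^2\mid Y,\xi]=n^{-2}\hat m^\top\widehat X\hat m=\langle\hat m,m_\star\rangle^2+o_P(1).$$
Hence $d(\hat m)^2=Q(\hat m)+Q(m_\star)-2|\langle\hat m,m_\star\rangle|\le3\delta+o_P(1)$. ∎

*Proof of Theorem 1.* For λ ≤ 1 we have $F(0)=e_\star$, so Lemma 6 applies to all global minimizers.

For λ > 1, choose $\delta<\min(q_\star,r_0^2/4)$ and take δ′ from Lemma 6. Let $\hat m$ be a measurably chosen maximizer of $d$ on the compact set $\{F\le\min F+\delta'/2\}$. Whp $\min F\le F(m_\star)\le e_\star+\delta'/2$. Lemmas 6 and 7 then give $d(\hat m)<r_0$ whp. So this whole sublevel set lies in $\{d\le r_0\}$.

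On $\{d\le r_0\}$, (K2) and continuity give $F(m)\ge F(m_\star)+t_0d(m)^2/2$. In particular $\min F=F(m_\star)$. Elsewhere, since $d\le2$,
$$F(m)-F(m_\star)\ge\delta'/2\ge\delta'd(m)^2/8 .$$
The last assertion of the theorem follows from (K1) and (K2). ∎

## 5. Proof of Theorem 2

We bound the Kac–Rice integrand by a product probability density whose self-consistency equations are (3).

Take $x=\mathbf1$. To $m\in(-1,1)^n\setminus\{0\}$ attach the deterministic quantities $h=\operatorname{arctanh}m$, $\nu_i=1-m_i^2$, $\varphi=M(m)$, $q=Q(m)$, $b=b(m)$, and
$$z=h-\lambda^2\varphi\mathbf1+bm,\qquad y=\frac{\langle z,m\rangle}{2q},\qquad\kappa=y-b .$$
Then $\nabla F(m)=z-\lambda Wm$. At a critical point in the cone, (K5) gives
$$y=\frac\lambda2\cdot\frac{\langle m,Ym\rangle-\lambda\varphi^2}q\le1+\frac{\lambda^2\varepsilon'}2+o_P(1).$$

Put $\varepsilon'=\delta/\lambda^2$, with δ > 0 to be chosen. Whp $\|W\|\le3$, and so whp all critical points in question lie in
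$$T_\delta=\{m:\ q\ge\varepsilon,\ \ \|h\|\le C_0,\ \ -2\lambda\le y\le1+\delta\},\qquad C_0=2\lambda^2+3\lambda .$$
On $T_\delta$ at least half the coordinates have $|h_i|\le2C_0$, so $b\ge b_0$ for a constant $b_0>0$. We require $\delta\le b_0/2$, which gives $\kappa\le1-b_0/2$.

### Step 1. A determinant bound

We claim that, uniformly over $m\in T_\delta$ and $y'\in[-2\lambda,b]$,
$$\mathbb E\big[|\det\nabla^2F(m)|\ \big|\ \nabla F(m)=0\big]\le e^{ny'^2/(2\lambda^2)+o(n)}\prod_i\big(\nu_i^{-1}+b-y'\big).\tag{4}$$
The case $y'=b$ is essentially [FMM, Prop. 3.2].

Let $P$ be the projection onto $m^\perp$ and let $\widetilde W$ be a GOE matrix. Given $\lambda Wm=z$, the matrix $W$ has the law of
$$P\widetilde WP+\frac{mz^\top+zm^\top}{\lambda nq}-\frac{\langle m,z\rangle\, mm^\top}{\lambda nq^2}.$$
Thus the conditional Hessian is $A+R$, where $A=D+bI-\lambda\widetilde W$, $D=\operatorname{diag}(\nu_i^{-1})$, $\operatorname{rank}R\le4$ and $\|R\|\le C(1+\|\widetilde W\|)$.

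For $t\in[0,1]$ define
$$A_t=D+(b-(1-t)y')I-\sqrt t\,\lambda\widetilde W\ \succeq\ D+tbI-\sqrt t\,\lambda\widetilde W .$$
By (K3),
$$\mathbb E\max_{\|w\|=1}\langle w,(\sqrt t\lambda\widetilde W-D)w\rangle\le\mathbb E\max_{w\in\mathbb R^n}\big[2\sqrt t\lambda\langle g,w\rangle-\langle w,Dw\rangle\big]=tb .$$
Fix $\omega\in(0,1)$. For each $t$, we therefore have $A_t\succeq-(\omega/2)I$ outside an event of probability $e^{-cn\omega^2}$.

Put $\zeta=\omega+\mathrm i\omega^3$, $\Gamma_t=(A_t+\zeta)^{-1}$ and $s_t=n^{-1}\operatorname{tr}\Gamma_t$. We always have $\|\Gamma_t\|\le\omega^{-3}$. When $A_t\succeq-(\omega/2)I$, we also have $|\operatorname{Im}s_t|\le4\omega$. Gaussian integration by parts gives
$$\frac d{dt}\,\frac1n\mathbb E\log|\det(A_t+\zeta)|=\operatorname{Re}\mathbb E\Big[y's_t-\frac{\lambda^2}2s_t^2-\frac{\lambda^2}{2n^2}\operatorname{tr}\Gamma_t^2\Big]\le\frac{y'^2}{2\lambda^2}+8\lambda^2\omega^2+o(1).$$
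The matrix $A_0$ is diagonal with entries at least 1, so $\log|\det(A_0+\zeta)|\le\log\det A_0+2\omega n$.

Let $\ell=\log|\det(A+\mathrm i\omega^3)|$. The difference $\ell-\log|\det(A+\zeta)|$ is nonpositive if $A\succeq-(\omega/2)I$, and is always at most $n\log(1+\omega^{-2})$. Integrating in $t$ gives
$$\mathbb E\ell\le\log\det A_0+\frac{ny'^2}{2\lambda^2}+C\omega n+o(n).$$

As a function of the standard Gaussians defining $\widetilde W$, ℓ is $C\omega^{-3}$-Lipschitz. Hence $\mathbb Ee^{2\ell}\le\exp(2\mathbb E\ell+C\omega^{-6})$. Finally,
$$|\det(A+R)|\le|\det(A+R+\mathrm i\omega^3)|\le e^\ell(1+\omega^{-3}\|R\|)^4 .$$
Cauchy–Schwarz, followed by $\omega\downarrow0$, proves (4).

### Step 2. Reduction to a product density

If κ ≤ 0, use (4) with $y'=y$. If κ > 0, use it with $y'=b$. In the second case we have the three inequalities
$$\log(1-\kappa\nu_i)\ge\nu_i\log(1-\kappa),\qquad -\log(1-\kappa)-\kappa\le\frac{\kappa^2}{2(1-\kappa)},\qquad b\le1-\kappa+\delta .$$
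They give
$$\frac{y^2-b^2}2+\frac{\lambda^2}n\sum_i\log(1-\kappa\nu_i)\ \ge\ \frac{\kappa^2}2+b\big(\kappa+\log(1-\kappa)\big)\ \ge\ -\frac\delta{b_0}.$$
In both cases, the left side of (4) is therefore at most
$$\exp\Big(\frac{ny^2}{2\lambda^2}+\frac{n\delta}{b_0}+o(n)\Big)\prod_i(\nu_i^{-1}-\kappa).$$

The vector $\lambda Wm$ has covariance $\lambda^2(qI+mm^\top/n)$. Using $\langle z,m\rangle=2qy$, we get
$$p_{\nabla F(m)}(0)=2^{-1/2}(2\pi\lambda^2q)^{-n/2}\exp\Big(-\frac{n\|h-\kappa m-\lambda^2\varphi\mathbf1\|^2}{2\lambda^2q}-\frac{ny^2}{2\lambda^2}\Big).$$
For $\theta=(\varphi,q,y)$, let $p_\theta$ be the density of $\eta_\kappa(\lambda^2\varphi+\lambda\sqrt qG)$. The Jacobian factor in $p_\theta(m_i)$ is exactly $\nu_i^{-1}-\kappa$. So on $T_\delta$ the integrand in (K4) is at most
$$e^{n\delta/b_0+o(n)}\prod_ip_{\theta(m)}(m_i).\tag{5}$$

### Step 3. Self-consistency

At a critical point, the identity $\langle m,\nabla F(m)\rangle=0$ gives
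$$F(m)=\widetilde F(m):=-H(m)-\tfrac12\langle h,m\rangle-\tfrac{\lambda^2}4(1-q^2).$$
Let $\delta_1=c_0r_0^2/2$ and $T=T_\delta\cap\{\widetilde F\ge e_\star+\delta_1\}$. For $m\in T$, the parameter $\theta(m)$ lies in the box
$$\Theta_\delta=[-1,1]\times[\varepsilon,1-b_0/\lambda^2]\times[-2\lambda,1+\delta].$$
Since $\|h\|\le C_0$, the function $\theta\mapsto\sum_i\log p_\theta(m_i)$ is $Cn$-Lipschitz on this box. Covering the box by $O(n^3)$ balls of radius $1/n$ gives
$$\int_T\prod_ip_{\theta(m)}(m_i)\,dm\le Cn^3\sup_{\theta\in\Theta_\delta}\mathbb P_\theta\big(m\in T,\ |\theta(m)-\theta|\le1/n\big),\tag{6}$$
where under $\mathbb P_\theta$ the $m_i$ are independent with density $p_\theta$.

Both $\theta(m)$ and $\widetilde F(m)$ are continuous functions, on $\{Q>0\}$, of the vector $S=(M,Q,\langle h,m\rangle,H)$. Under $\mathbb P_\theta$, $S$ is an average of i.i.d. vectors that are sub-Gaussian uniformly in $\theta\in\Theta_{b_0/2}$. Let $\bar\theta(\theta)$ and $\bar F(\theta)$ be the values of the two functions at $\mathbb E_\theta S$. They are continuous in θ.

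Suppose that $\theta\in\Theta_0$ and $\bar\theta(\theta)=\theta$. The first two equations of (3) hold by definition. Under $\mathbb P_\theta$ we can write $h_1=u+\kappa m_1$ with $m_1=\eta_\kappa(u)$. Integration by parts gives
$$\mathbb E_\theta[h_1m_1]=\lambda^2\varphi^2+\lambda^2q\,\mathbb E\eta_\kappa'(u)+\kappa q .$$
The third coordinate of $\bar\theta=\theta$ thus reads $2y=\lambda^2\mathbb E\eta'_\kappa(u)+\kappa+b$, which is the third equation of (3). Lemma 4 gives κ = 0 and $|\varphi|=q=q_\star$. The moment identities in the proof of Proposition 5 then give $\bar F(\theta)=e_\star$.

By compactness, there are $c>0$ and $\delta_2\in(0,b_0/2]$ such that every $\theta\in\Theta_{\delta_2}$ satisfies
$$|\bar\theta(\theta)-\theta|\ge c\qquad\text{or}\qquad\bar F(\theta)\le e_\star+\delta_1/2 .$$
In either case, the event in (6) forces $S$ to deviate from its mean by a fixed amount. Its probability is therefore at most $Ce^{-c'n}$, with $c'>0$ independent of $\delta\le\delta_2$.

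Choose $\delta<\min(\delta_2,c'b_0)$. By (K4), (5) and (6), whp $T$ contains no critical point. So every critical point in question has $F<e_\star+\delta_1$. Since $F(m_\star)\ge e_\star-\delta_1$ whp, Theorem 1 places it in $\{d\le r_0\}$. By the strong convexity in (K2), it equals $\pm m_\star$. ∎

## 6. Proof of Theorem 3

### 6.1 A Lyapunov function, and part (a)

Define the symmetric function
$$\mathcal E(m,p)=-\lambda\langle m,Yp\rangle-H(m)-H(p)-\frac{\lambda^2}2(1-Q(m))(1-Q(p)),$$
so that $\mathcal E(m,m)=2F(m)$. Two-step energies are classical for neural networks with parallel updates [MW]. The last term adapts that idea to the memory term of AMP. Write $b_k=b(m^k)$.

**Lemma 8.** For every symmetric $Y$ and every AMP trajectory in the cube,
$$\mathcal E(m^k,m^{k-1})-\mathcal E(m^{k+1},m^k)\ge\frac{1-b_k}2\|m^{k+1}-m^{k-1}\|^2 .$$

*Proof.* Put $p=m^{k-1}$ and $p'=m^{k+1}$, and substitute $\lambda Ym^k=\operatorname{arctanh}p'+b_kp$. The left side equals
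$$\big[-H(p)+H(p')-\langle\operatorname{arctanh}p',\,p-p'\rangle\big]-\frac{b_k}2\|p-p'\|^2 .$$
The bracket is a Bregman divergence of $-H$, which is 1-strongly convex. ∎

Let $z_\star=(m_\star,m_\star)$, a critical point of $\mathcal E$. Let $N_r$ be the closed ball of radius $r$ about $z_\star$, intersected with $(-1,1)^{2n}$. Here $\|(m,p)\|^2=\|m\|^2+\|p\|^2$. We work on the event of (K2) and on $\|W\|\le3$.

*Convexity.* The Hessian of $\mathcal E$ is
$$\nabla^2\mathcal E(m,p)=\begin{pmatrix}\operatorname{diag}\frac1{1-m^2}+b(p)I&-\lambda Y-\frac{2\lambda^2}nmp^\top\\-\lambda Y-\frac{2\lambda^2}npm^\top&\operatorname{diag}\frac1{1-p^2}+b(m)I\end{pmatrix}.$$
At a point $(u,u)$ it acts as $K^+(u)$ on vectors $(w,w)$ and as $K^-(u)$ on vectors $(w,-w)$.

Given $(m,p)\in N_{r_1}$, let $u_i$ be whichever of $m_i,p_i$ has smaller absolute value. Then $\|u-m_\star\|\le r_1$. Both diagonal matrices above dominate $\operatorname{diag}\frac1{1-u^2}$, and the other terms are Lipschitz in operator norm. So for a small constant $r_1\le r_0$,
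$$\nabla^2\mathcal E(m,p)\succeq\nabla^2\mathcal E(u,u)-Cr_1I\succeq\frac{t_0}2I\quad\text{on }N_{r_1}.$$
Since $\lambda^2(1-q_\star)<1$, we may shrink $r_1$ so that whp also $b(m)\le\bar b$ on $N_{r_1}$, for a constant $\bar b<1$.

*Trapping.* The AMP map $(m^k,m^{k-1})\mapsto(m^{k+1},m^k)$ fixes $z_\star$ and is Λ-Lipschitz on the cube, for a constant $\Lambda\ge1$. By strong convexity,
$$\Omega:=\{z\in N_{r_1}:\ \mathcal E(z)-\mathcal E(z_\star)\le t_0r_1^2/(4\Lambda^2)\}\subset N_{r_1/\Lambda}.$$
So AMP maps Ω into $N_{r_1}$, and then into Ω by Lemma 8. Moreover $\mathcal E$ is ½-Hölder with a constant independent of $n$, because $\mathsf h$ is ½-Hölder. Hence $\Omega\supset N_{2r}$ for a constant $r>0$.

*Rate.* Let the trajectory $z_k=(m^k,m^{k-1})$ start in Ω, and put $E_k=\mathcal E(z_k)-\mathcal E(z_\star)$. For $k\ge1$, the AMP equations give
$$\nabla\mathcal E(z_{k+1})=\Big(b_k(m^{k+1}-m^{k-1}),\ \ \lambda Y(m^{k-1}-m^{k+1})+b_{k+1}m^k-b_{k-1}m^{k-2}\Big).$$
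Using strong convexity, then this identity, then Lemma 8,
$$E_{k+1}\le t_0^{-1}\|\nabla\mathcal E(z_{k+1})\|^2\le C\big(\|m^{k+1}-m^{k-1}\|^2+\|m^k-m^{k-2}\|^2\big)\le C'(E_{k-1}-E_{k+1}).$$
Hence $E_{k+1}\le\frac{C'}{1+C'}E_{k-1}$. Since $\|z_k-z_\star\|^2\le4E_k/t_0$, part (a) follows. The statement for $-m_\star$ follows by sign symmetry. ∎

### 6.2 Entering the basin, and part (b)

Fix δ > 0 with $2\sqrt\delta<\min(r,q_\star-\delta)$.

**Entry criterion.** Let $k$ be a time determined by $(Y,\xi)$. Suppose that whp, for a common sign, both $m=m^k$ and $m=m^{k+1}$ satisfy
$$\pm M(m)\ge q_\star-\delta,\qquad Q(m)\le q_\star+\delta.\tag{7}$$
Then whp part (a) applies from time $k+1$ on.

Indeed, Lemma 7 puts each of the two iterates within $2\sqrt\delta$ of $m_\star$ or of $-m_\star$. The two signs agree, because $\|m^k+m^{k+1}\|\ge2(q_\star-\delta)>4\sqrt\delta$.

**Lemma 9.** The iterates of (1) converge to $(\lambda^2q_\star,\lambda\sqrt{q_\star})$, uniformly over starting points in compact subsets of $(0,\infty)^2$.

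*Proof.* Let $\rho_k=\tau_k/\sigma_k^2$. By (2), $|\log\rho_k|$ is nonincreasing, and it strictly decreases unless it is zero. Also
$$\lambda^2\mathbb E\tanh^2(\sigma_kG)\le\sigma_{k+1}^2\le\lambda^2 .$$
The lower bound is increasing in $\sigma_k$, and exceeds $\sigma_k^2$ when $\sigma_k$ is small. So every compact set lies in a compact forward-invariant set of the form $\{c\le\sigma\le C,\ |\log\rho|\le C\}$.

At a limit point of an orbit, one step cannot decrease $|\log\rho|$. Hence $\rho_k\to1$, and the convergence is uniform by Dini's theorem. On the curve ρ = 1 the recursion is $\tau\mapsto\lambda^2f(\tau)$. By (K1), its iterates converge to $\lambda^2q_\star$ uniformly on compact subsets of $(0,\infty)$. Uniform continuity of each fixed iterate of (1) on the invariant set completes the proof. ∎

By (K6) and Lemma 9, the spectrally initialized iterates satisfy (7) at a large fixed time. This proves part (b). ∎

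### 6.3 Small random start: part (c)

The idea that a small random start acts like a spectral start appears for gradient descent in [SS]. Here we must control the nonlinearity for order $\log n$ steps, which we do with a bound on sparse submatrices. Related sparse bounds are used in [CFM] and [LW].

In the state $X_k=(h^k,m^{k-1})$, AMP is the map
$$\mathcal T(h,p)=\mathcal A\binom{\tanh h}p+\binom{\lambda^2Q(\tanh h)\,p}0,\qquad\mathcal A=\begin{pmatrix}\lambda Y&-\lambda^2I\\I&0\end{pmatrix}.$$
An eigenvalue $t$ of $Y$ gives a $2\times2$ block of $\mathcal A$ with characteristic polynomial $\mu^2-\lambda t\mu+\lambda^2$. For $|t|\le2$ both roots have modulus λ. For $t=\lambda+1/\lambda$ the roots are $\lambda^2$ and 1. By (K5) and compactness, for each fixed ω > 0, whp for all $j\ge0$,
$$\|\mathcal A^j\|\le C\lambda^{5j/2},\qquad\big\|\mathcal A^j|_{v^\perp\times v^\perp}\big\|\le C_\omega\lambda^{(1+\omega)j}.\tag{8}$$

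The upper left block of $\mathcal A^j$ is $\lambda^jU_j(Y)$, where $U_0=1$, $U_1(t)=t$ and $U_{j+1}=tU_j-U_{j-1}$. These are the orthogonal polynomials of the semicircle law. So $n^{-1}\operatorname{tr}U_j(W)\to0$ in probability for $j\ge1$.

**Lemma 10.** For $j\ge1$ and ε > 0 there is ϑ > 0 such that whp $\|DU_j(Y)D'\|\le\varepsilon$ for all diagonal matrices $0\preceq D,D'\preceq I$ of trace at most $\vartheta^2n$.

*Proof.* At most $\vartheta n$ entries of each of $D,D'$ exceed ϑ. Up to an error $C\vartheta$, it therefore suffices to bound $\langle w,U_j(Y)w'\rangle$ for unit vectors with at most $\vartheta n$ nonzero entries.

Condition on $x$ and on the spectrum of $W$, with $\|W\|\le3$. Let $P$ be a fixed polynomial and $w,w'$ fixed unit vectors. Concentration of Haar measure on $SO(n)$ gives
$$\mathbb P\big(|\langle w,P(W)w'\rangle-\langle w,w'\rangle\,n^{-1}\operatorname{tr}P(W)|>t\big)\le2e^{-c_Pnt^2}.$$
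Take a union bound over supports and over ¼-nets of their unit spheres. This involves at most $(9e/\vartheta)^{2\vartheta n}$ pairs. For any $t>0$ and small enough ϑ, we get whp, uniformly over sparse unit vectors $w,w'$,
$$|\langle w,U_j(W)w'\rangle|\le Ct,\qquad|\langle w,W^ix\rangle|\le C(t+\sqrt\vartheta)\quad(0\le i<j).$$
The second bound uses $|\langle w,x\rangle|\le\sqrt\vartheta$.

Finally, $Y^l-W^l=\sum_{i<l}W^i(\lambda xx^\top/n)Y^{l-1-i}$. So the second bound controls $\langle w,(U_j(Y)-U_j(W))w'\rangle$. ∎

**Lemma 11.** There are $\delta_0,C>0$ such that the following holds whp. Suppose that for all $j<k$,
$$X_{j+1}=\mathcal T(X_j),\qquad X'_{j+1}=\mathcal T(X_j')+R_j,\qquad\|X_j\|,\|X'_j\|\le\delta_0 .$$
Then
$$\|X_k-X_k'\|\le C\lambda^{3k}\|X_0-X_0'\|+C\sum_{j<k}\lambda^{3(k-j)}\|R_j\| .$$

*Proof.* For $X=(h,p)$ and $X'=(h',p')$ of norm at most $\delta_0$, we can write
$$\mathcal T(X)-\mathcal T(X')=\big(\mathcal A(I-\widetilde D)+E\big)(X-X'),\qquad\widetilde D=\operatorname{diag}(D,0),\qquad\|E\|\le C\delta_0^2 .$$
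Here $D$ is diagonal, and $1-D_{ii}$ is the secant slope of tanh between $h_i$ and $h_i'$. Thus $0\le D_{ii}\le\min(1,h_i^2+h_i'^2)$, and $\operatorname{tr}D\le2\delta_0^2n$.

Expand a product of $L_0$ such matrices. There are $L_0+1$ terms with no factor $E$ and at most one factor $\widetilde D$. By (8), their total norm is at most $C(L_0+1)\lambda^{5L_0/2}$. Choose $L_0$ so that this is at most $\lambda^{3L_0}-1$.

Every other term contains a factor $E$, or a factor
$$\widetilde D\mathcal A^j\widetilde D'=\operatorname{diag}(\lambda^jDU_j(Y)D',0),\qquad 1\le j<L_0 .$$
By Lemma 10, these terms have total norm at most 1 when $\delta_0$ is small. So products of length $L_0$ have norm at most $\lambda^{3L_0}$, and products of any length $l$ have norm at most $C\lambda^{3l}$. Summing the linear recursion for $X_j-X_j'$ gives the claim. ∎

*The linear trajectory.* Let $X_0=(n^{-s}\xi,0)$ and $Z_k=\mathcal A^kX_0$. Let $\mu\to\lambda^2$ and $\mu'\to1$ be the two roots belonging to the top eigenvalue of $Y$. Then
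$$Z_k=a_k(v,v/\mu)+B_k,\qquad a_k=n^{-s}\langle\xi,v\rangle\frac{\mu^{k+1}}{\mu-\mu'} .$$
Given $Y$, the vector $B_k$ is the image of ξ under a linear map of norm at most $C_\omega n^{-s}\lambda^{(1+\omega)k}$, by (8). Also $\langle\xi,v\rangle\sim N(0,1/n)$. So whp, for all $k\le\log^2n$,
$$\|B_k\|_\infty\le\beta_k:=n^{-s}\lambda^{(1+\omega)k}\log n,\qquad \frac{n^{-s-1/2}}{\log n}\le|a_0|\le n^{-s}.$$

Fix a small constant $\bar a>0$, and let $K$ be the first time with $|a_K|\ge\bar a$. Whp $|a_K|\le2\lambda^2\bar a$, $K\to\infty$, and $\lambda^{2K}\le n^{s+1/2+o(1)}$. Since $s>1/2$, we can fix ω so small that $\beta_K\to0$.

*Comparison with the linear trajectory.* By rotation invariance, the component of $v$ orthogonal to $x$ has a uniformly distributed direction. So whp $\|v^3\|\le C$. Using $|\tanh t-t|\le|t|^3$, we get
$$\|\mathcal T(Z_k)-Z_{k+1}\|\le C(|a_k|^3+\beta_k^3)\qquad(k\le K).$$
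Both $|a_k|^3$ and $\beta_k^3$ grow geometrically, with ratios exceeding $\lambda^3$ by a fixed amount. Lemma 11 and induction on $k$ give
$$\|X_k-Z_k\|\le C|a_k|^3+o(1)\qquad\text{uniformly in }k\le K.\tag{9}$$
For small $\bar a$, this bound keeps both trajectories in the ball of radius $\delta_0$, which closes the induction.

*Comparison with a spectral start.* Fix an integer $L\ge1$. The constants below do not depend on $L$. Let $X'_k$, for $k\ge K-L$, be the exact AMP trajectory from the spectral start
$$X'_{K-L}=a_K\lambda^{-2L}(v,v/\lambda^2)=Z_{K-L}+o(1).$$
The same induction proves (9) for $X'_k$ when $K-L\le k\le K$. By (9) for $X$, we have $\|X_{K-L}-X'_{K-L}\|\le C\lambda^{-6L}+o(1)$. Lemma 11 then gives
$$\|X_K-X_K'\|\le C\lambda^{-3L}+o(1).\tag{10}$$

For a fixed number of steps, the AMP iterates are Lipschitz in the initial amplitude, and the parameters in (1) are continuous in it. So (K6) holds uniformly over amplitudes in a compact subinterval of $(0,\infty)$. In particular it applies to $X'$, after replacing $x$ by $-x$ if necessary.

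By (9) for $X'$ and (K5), the state evolution parameters of $X'$ at time $K$ are
$$|a_K|\big(\sqrt{1-\lambda^{-2}},\,1/\lambda\big)+O(\bar a^3)+o(1).$$
For small $\bar a$, they lie in a compact subset of $(0,\infty)^2$ that does not depend on $L$. By Lemma 9 there is an integer $J$, independent of $L$, such that whp $X'$ satisfies (7), with $\delta/2$ in place of δ, at times $K+J$ and $K+J+1$.

The map $\mathcal T$ is Lipschitz on $\{\|p\|\le1\}$. By (10), the two trajectories differ at these times by at most $C^{J+2}\lambda^{-3L}+o(1)$. For $L$ large, $X$ therefore satisfies (7) at these times too. Since $K+J=O(\log n)$, the entry criterion and part (a) give part (c). ∎

## References

[BGN] F. Benaych-Georges, R. R. Nadakuditi. The eigenvalues and eigenvectors of finite, low rank perturbations of large random matrices. *Adv. Math.* 227 (2011).

[C] M. Celentano. Sudakov–Fernique post-AMP, and a new proof of the local convexity of the TAP free energy. *Ann. Probab.* 52 (2024).

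[CFM] M. Celentano, Z. Fan, S. Mei. Local convexity of the TAP free energy and AMP convergence for ℤ₂-synchronization. *Ann. Statist.* 51 (2023). Numbering follows arXiv:2106.11428.

[DAM] Y. Deshpande, E. Abbe, A. Montanari. Asymptotic mutual information for the balanced binary stochastic block model. *Inf. Inference* 6 (2017).

[FMM] Z. Fan, S. Mei, A. Montanari. TAP free energy, spin glasses and variational inference. *Ann. Probab.* 49 (2021).

[FVRS] O. Feng, R. Venkataramanan, C. Rush, R. Samworth. A unifying tutorial on approximate message passing. *Found. Trends Mach. Learn.* 15 (2022). Numbering follows arXiv:2105.02180.

[L] Z. Li. Efficient posterior sampling for ℤ₂ synchronization. arXiv:2610.08199.

[LFW] G. Li, W. Fan, Y. Wei. Approximate message passing from random initialization with applications to ℤ₂ synchronization. arXiv:2302.03682.

[LW] G. Li, Y. Wei. A non-asymptotic framework for approximate message passing in spiked models. arXiv:2208.03313.

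[MV] A. Montanari, R. Venkataramanan. Estimation of low-rank matrices via approximate message passing. *Ann. Statist.* 49 (2021).

[MW] C. Marcus, R. Westervelt. Dynamics of iterated-map neural networks. *Phys. Rev. A* 40 (1989).

[SS] D. Stöger, M. Soltanolkotabi. Small random initialization is akin to spectral learning. *NeurIPS* (2021).
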